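\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}^{0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}^{0}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Exponential trichotomy for linearized Vlasov-Maxwell systems
by an explicit solution formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Lin's theorem on the number of
unstable modes and the exponential trichotomy for the linearized
$1\frac12$D and axisymmetric 3D Vlasov-Maxwell systems. After one integration
in time, each system becomes a family of uncoupled harmonic oscillators under
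a constant force. Existence, uniqueness, the invariant splitting and the
growth estimates are all read off from the solution of the scalar oscillator.
\end{abstract}

\section{Introduction}

A plasma in which collisions are negligible is described by the
Vlasov-Maxwell system. Its stability problem is nonlocal, since the fields
respond to the motion of all the particles. For symmetric equilibria that
decrease with the particle energy, Lin and Strauss \cite{LS1,LS2} showed that
linear stability is nevertheless decided by one self-adjoint operator $\cL$
acting on functions of the space variables. Lin \cite[Theorems 3.1 and
4.1]{Lin} then described the whole linearized flow, for the periodic
$1\frac12$D system and for the axisymmetric relativistic 3D system. The stable
and unstable subspaces have dimension $n^{-}(\cL)$. On the center subspace the
solutions grow at most quadratically, and they are bounded if
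$\ker\cL=\{0\}$.

The proof in \cite{Lin} writes the linearized equations in the separable
Hamiltonian form
\begin{equation}\label{sys}
u_t=By,\qquad y_t=-B^{*}Lu,
\end{equation}
and applies a theorem of Lin and Zeng \cite{LZ1}. That theorem takes the
solution group from the general theory of \cite{LZ2}, and estimates it on the
center space through a decomposition into seven blocks. The resulting index is
identified with $n^{-}(\cL)$ by an inequality from \cite{LS1}, a construction
of approximating sequences, and a separate count of the kernels.

In this paper we solve (\ref{sys}) explicitly instead. The displacement
$w(t)=\int_0^t y$ satisfies
\[
u(t)=u(0)+Bw(t),\qquad w_{tt}+B^{*}LB\,w=-B^{*}Lu(0).
\]
The force on the right is constant in time. For general data it does not lie
in the space of $y$, but it always lies in the dual of the form domain of
$B^{*}LB$, and this is enough. The spectral theorem turns the equation into the
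scalar oscillators $w_{tt}+sw=F$. Those with $s<0$ are finite in number and
give the stable and unstable modes. Those with $s\geq0$ give the center space,
and the factor $t^{2}$ is that of free fall at $s=0$. Apart from textbook facts
on Hilbert and Sobolev spaces, no earlier result is used.

We now compare this with other work. The reduction to a second order equation
by parity goes back to Antonov \cite{An}, and a displacement is the basic
variable of the energy principle of \cite{BFKK}. The self-adjoint operator
$B^{*}LB$ appears in \cite{LZ1}. The variables used in Sections 3 and 4, and
the use of untrapped particles in Lemma \ref{lem15}, come from \cite{Lin}. The
closest recent work is that of Holmer and Zhang \cite[Section 2]{HZ} on pinch
equilibria. They construct the group, locate the spectrum of its generator by
means of $B^{*}LB$, and give conditions for linear growth on the dynamically
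accessible subspace. They also compute the constrained energy by an orthogonal
projection, which yields $\cL$ up to a remainder. Our Lemma \ref{lemred} and
the computation (\ref{sup}) are the form that their argument takes here, where
we check that the remainder vanishes. For the Einstein-Vlasov system, Lin and
Wang \cite[Theorem 5.3]{LW} bound the full group by applying coercivity to the
increment of a solution. The same idea is used in the last step of the proof
of Theorem \ref{abs}.

The simplification offered here is that one formula, valid for all data of
finite energy, replaces the remaining theory. The group is not constructed
beforehand, accessible and general data are not treated separately, and there
is no analysis of resolvents or generalized kernels.

Section 2 solves (\ref{sys}). Sections 3 and 4 apply the result to the
$1\frac12$D and 3D systems.

\section{Explicit solution of separable Hamiltonian systems}

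All Hilbert spaces are real and separable. For a symmetric form, $n^{-}$ is the
largest dimension of a subspace on which it is negative definite. We consider
(\ref{sys}) for $u\in X$ and $y\in Y$ under two assumptions.
\begin{enumerate}
\item[(\textbf{H1})] $B:Y\supset D(B)\to X$ is closed and densely defined.
\item[(\textbf{H2})] $L=I-K$, where $K$ is compact and self-adjoint on $X$.
\end{enumerate}
A solution is a function $(u,y)\in C(\R;X\times Y)$ such that
\begin{equation}\label{weak}
\frac{d}{dt}(u,\tilde u)=(y,B^{*}\tilde u),\qquad
\frac{d}{dt}(y,\tilde y)=-(Lu,B\tilde y)
\end{equation}
for all $\tilde u\in D(B^{*})$ and $\tilde y\in D(B)$. We write
$X_0=\overline{R(B)}$, and $L|_{X_0}$ for the form $(L\cdot,\cdot)$ on $X_0$.

We use the spectral theorem in the following form
\cite[Theorems VIII.4 and VIII.15]{RS}, which holds equally for real scalars.
If $q$ is a densely defined, closed, symmetric form on $Y$ that is bounded
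below, then $Y$ can be identified isometrically with a space $L^{2}(m)$, with
$m$ a finite measure, so that
\begin{equation}\label{spec}
q(y,\tilde y)=\int s\,y\tilde y\,dm,\qquad
D(q)=\{y:\rho^{1/2}y\in L^{2}(m)\},\qquad \rho=1+|s|,
\end{equation}
for a real measurable function $s$ that is bounded below.

\begin{theorem}\label{abs}
Under (\textbf{H1-2}), each initial value determines a unique solution, and
$u(t)-u(0)\in R(B)$. The solution maps $S(t)$ form a $C^{0}$ group of bounded
operators. There is a decomposition into closed invariant subspaces
\[
X\times Y=E^{u}\oplus E^{c}\oplus E^{s}
\]
with the following properties.

i) $E^{u}$ and $E^{s}$ lie in $X_0\times Y$ and have the finite dimension
$n=n^{-}(L|_{X_0})$. They have bases of eigenvectors with eigenvalues
$\lambda_j>0$ and $-\lambda_j$ respectively, $1\le j\le n$. If $n>0$ and
$\lambda_u=\min_j\lambda_j$, then
\begin{equation}\label{hyp}
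\|S(t)|_{E^{s}}\|+\|S(-t)|_{E^{u}}\|\le Me^{-\lambda_u t},\qquad t\geq0.
\end{equation}

ii) On the center space,
\begin{equation}\label{cen}
\|S(t)|_{E^{c}}\|\le M(1+t^{2}),\qquad t\in\R.
\end{equation}

iii) If $L|_{X_0}$ is non-degenerate, then $\|S(t)|_{E^{c}}\|\le M$ for all
$t\in\R$.
\end{theorem}

\begin{proof}
\emph{Step 1. Diagonalization.} Let $q(y,\tilde y)=(LBy,B\tilde y)$ on $D(B)$.
There is a constant $c$ such that
\begin{equation}\label{gar}
\|By\|^{2}\le 2q(y,y)+c\|y\|^{2}.
\end{equation}
Otherwise we could find $y_k$ with $\|By_k\|=1$ and
$2(KBy_k,By_k)>1+k\|y_k\|^{2}$. Then $y_k\to0$, so
$(By_k,\tilde u)=(y_k,B^{*}\tilde u)\to0$ on the dense set $D(B^{*})$. Thus
$By_k\rightharpoonup0$ and $KBy_k\to0$, a contradiction.

By (\ref{gar}) and (\textbf{H1}), $q$ is closed and bounded below. We may
therefore assume (\ref{spec}), and $\|\rho^{1/2}y\|$ is then equivalent to the
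graph norm of $D(B)$.

\emph{Step 2. The solution formula.} Let $(u,y)$ be a solution with data
$(u_0,y_0)$, and put $w(t)=\int_0^t y$. Since $B^{**}=B$, the first equation in
(\ref{weak}) says exactly that
\begin{equation}\label{incr}
w(t)\in D(B),\qquad u(t)=u_0+Bw(t).
\end{equation}
The functional $\tilde y\mapsto-(Lu_0,B\tilde y)$ is bounded on $D(B)$. Hence
there is a function $F$ with
\begin{equation}\label{force}
-(Lu_0,B\tilde y)=\int F\tilde y\,dm,\qquad \|\rho^{-1/2}F\|\le M\|u_0\|.
\end{equation}
The second equation in (\ref{weak}) becomes
\begin{equation}\label{osc}
w_{tt}+sw=F,\qquad w(0)=0,\qquad w_t(0)=y_0,
\end{equation}
tested against $D(B)$. On each set $\{|s|\le k\}$ this is a linear ODE in
$L^{2}$ with a bounded coefficient. Therefore
\begin{equation}\label{formula}
w=\frac{\sin t\sqrt s}{\sqrt s}\,y_0+\frac{1-\cos t\sqrt s}{s}\,F,\qquad
y=\cos (t\sqrt s)\,y_0+\frac{\sin t\sqrt s}{\sqrt s}\,F,
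\end{equation}
where the multipliers are entire functions of $s$. This proves uniqueness.

For $s\geq0$ we have $|\cos t\sqrt s|\le1$ and
\begin{equation}\label{mult}
\rho^{1/2}\Big|\frac{\sin t\sqrt s}{\sqrt s}\Big|\le1+|t|,\qquad
\rho\,\frac{1-\cos t\sqrt s}{s}\le2+\frac{t^{2}}{2}.
\end{equation}
On $\{s<0\}$, where $s$ is bounded, the same three quantities are bounded
locally uniformly in $t$. So for arbitrary data, (\ref{formula}) defines
$w\in C(\R;D(B))$ and $y\in C(\R;Y)$ by dominated convergence, and both depend
boundedly on $(u_0,y_0)$. These functions satisfy (\ref{osc}) pointwise. By
Fubini's theorem, $(u_0+Bw,y)$ satisfies (\ref{weak}). This gives existence and
strong continuity, and the group property follows from uniqueness.

\emph{Step 3. The splitting.} Write $D(B)=Y_-\oplus Y_+$, where the functions
in $Y_-$ vanish on $\{s\geq0\}$ and those in $Y_+$ vanish on $\{s<0\}$. Since
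$q$ is negative definite on $Y_-$, the map $B$ is injective there and $L$ is
negative definite on $BY_-$. By (\textbf{H2}), $n=\dim Y_-$ is finite. On
$X_+=\overline{BY_+}$ we have $L\geq0$, and
\begin{equation}\label{split}
X_0=BY_-\oplus X_+
\end{equation}
is an $L$-orthogonal sum. Hence $n=n^{-}(L|_{X_0})$.

Choose a basis $\varphi_j$ of $Y_-$ with
$s\varphi_j=-\lambda_j^{2}\varphi_j$ and $\lambda_j>0$. The functions
$e^{\pm\lambda_jt}(B\varphi_j,\pm\lambda_j\varphi_j)$ are solutions. Let $E^{u}$
and $E^{s}$ be the spans of their initial values, for the upper and the lower
sign respectively. Then i) holds, and $E^{u}\oplus E^{s}=BY_-\times Y_-$.
Because $L$ is definite on $BY_-$, a closed complement of this space is
\[
E^{c}=\{(u,y):(Lu,B\varphi_j)=(y,\varphi_j)=0,\ 1\le j\le n\}.
\]
For data in $E^{c}$, both $F$ and $y_0$ vanish on $\{s<0\}$. By
(\ref{formula}), so do $w(t)$ and $y(t)$. Thus $w(t)\in Y_+$, and (\ref{incr})
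shows that $E^{c}$ is invariant. Estimate (\ref{cen}) now follows from
(\ref{incr}), (\ref{force}), (\ref{formula}) and (\ref{mult}).

\emph{Step 4. The non-degenerate case.} On $X_+$ the form $L$ is represented by
a nonnegative operator of the form identity minus compact. By (\ref{split}), a
null vector of this operator is $L$-orthogonal to $X_0$, and so is zero. Hence
$L\geq\delta>0$ on $X_+$. Each oscillator (\ref{osc}) satisfies
$y^{2}+sw^{2}=y_0^{2}+2Fw$. For data in $E^{c}$, integration with respect to
$m$ gives
\[
\|y\|^{2}+\delta\|Bw\|^{2}\le\|y_0\|^{2}+2\|Lu_0\|\,\|Bw\|.
\]
Together with (\ref{incr}), this proves iii).
\end{proof}

\begin{remark}
By (\ref{weak}) and (\ref{formula}), the generator of $S(t)$ is
$(u,y)\mapsto(By,-B^{*}Lu)$, with domain
$\{(u,y):Lu\in D(B^{*}),\ y\in D(B)\}$. So $S(t)$ is the group studied in
\cite{Lin}. The space $E^{c}$ is also the same, namely the orthogonal
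complement of $E^{u}\oplus E^{s}$ for the energy form
$(Lu,\tilde u)+(y,\tilde y)$.
\end{remark}

Both Vlasov-Maxwell systems will be written as
\begin{equation}\label{model}
\xi_t=C\eta+GE,\qquad a_t=-E,\qquad \eta_t=-C^{*}\xi,\qquad E_t=L_0a-G^{*}\xi,
\end{equation}
for $u=(\xi,a)\in X=H_+\times V$ and $y=(\eta,E)\in Y=H_-\times U$. Here
$H_\pm$, $U$, $V$ are Hilbert spaces, and we assume the following.
\begin{itemize}
\item $U$ and $V$ are continuously embedded in $L^{1}_{loc}$ of the spatial
domain, and $U\cap V$ is dense in both.
\item $C:H_-\supset D(C)\to H_+$ is closed and densely defined, and
$G:V\to H_+$ is bounded.
\item The symmetric form $\langle L_0\cdot,\cdot\rangle$ differs from the inner
product of $V$ by a compact form.
\end{itemize}
System (\ref{model}) is (\ref{sys}) with $D(B)=D(C)\times(U\cap V)$ and
\[
B(\eta,E)=(C\eta+GE,-E),\qquad (Lu,u)=\|\xi\|^{2}+\langle L_0a,a\rangle .
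\]
Assumptions (\textbf{H1-2}) follow directly from the three conditions above.
Let $\Pi$ be the orthogonal projection of $H_+$ onto $\ker C^{*}$.

\begin{lemma}\label{lemred}
We have $X_0=\{(\xi,a):\Pi(\xi+Ga)=0\}$. The form $L|_{X_0}$ has the same
negative index and the same nullity as the form
\begin{equation}\label{ell}
\ell(a)=\langle L_0a,a\rangle+\|\Pi Ga\|^{2},\qquad a\in V.
\end{equation}
\end{lemma}

\begin{proof}
The automorphism $(\xi,a)\mapsto(\xi+Ga,a)$ of $X$ takes $R(B)$ onto
$R(C)\times(U\cap V)$, whose closure is $(\ker C^{*})^{\perp}\times V$. This
gives $X_0$. Its elements are thus $u=(\zeta-\Pi Ga,a)$, with arbitrary
$\zeta\perp\ker C^{*}$ and $a\in V$, and
$(Lu,u)=\|\zeta\|^{2}+\ell(a)$.
\end{proof}

\section{The $1\frac12$D Vlasov-Maxwell system}

For electrons moving in a constant ion background $n_0$, with period $P$ in $x$
and $v\in\R^{2}$, the equations are
\[
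f_t+v_1f_x-(E_1+v_2B_3)f_{v_1}-(E_2-v_1B_3)f_{v_2}=0,
\]
\[
\partial_tE_1=\int v_1f\,dv,\qquad
\partial_tE_2+\partial_xB_3=\int v_2f\,dv,\qquad
\partial_tB_3+\partial_xE_2=0,
\]
with $\partial_xE_1=n_0-\int f\,dv$. Fix a steady solution with fields
$(E_1,E_2,B_3)=(-\phi^{0}_x,0,\psi^{0}_x)$, where $\phi^{0},\psi^{0}\in C^{2}$
are periodic, and with
\[
f^{0}=\mu(e,p),\qquad e=\tfrac12|v|^{2}-\phi^{0}(x),\qquad p=v_2-\psi^{0}(x).
\]
In particular $\int\mu\,dv$ is bounded. We assume
\begin{equation}\label{mu}
0\le\mu\in C^{1},\qquad \mu_e<0,\qquad
\iint\big(|\mu_e|+|\mu_p|+|v_2\mu_p|\big)\,dv\,dx<\infty .
\end{equation}
The hypothesis $|\mu_e|+|\mu_p|\le c(1+|e|)^{-\alpha/2}$, $\alpha>2$, of
\cite{Lin} makes the first two terms integrable, and also the third if
$\alpha>3$. For any $\alpha$, integrability of the third term is implicit in
\cite{Lin}, since it is needed to define the form of the operator $L_0$ below
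on $H^{1}_P$.

We have $\partial_{v_1}f^{0}=v_1\mu_e$ and
$\partial_{v_2}f^{0}=v_2\mu_e+\mu_p$. Integration by parts in $v$, with a
cutoff increasing to $1$, gives for a.e.\ $x$
\begin{equation}\label{mom}
\begin{gathered}
\int v_1^{2}|\mu_e|\,dv=\int\mu\,dv,\qquad
\int v_2^{2}|\mu_e|\,dv=\int(\mu+v_2\mu_p)\,dv,\\
\int\mu_p\,dv=-\int v_2\mu_e\,dv .
\end{gathered}
\end{equation}

From now on $f,E_1,E_2$ and $B_3=\psi_x$ denote perturbations. In terms of
$g=f+\mu_p\psi$, the linearized system is
\begin{equation}\label{lin15}
\begin{gathered}
g_t+Dg=\mu_e(v_1E_1+v_2E_2),\qquad \psi_t=-E_2,\\
\partial_tE_1=\int v_1g\,dv,\qquad \partial_tE_2=L_0\psi+\int v_2g\,dv,
\end{gathered}
\end{equation}
where
\[
D=v_1\partial_x+(\phi^{0}_x-v_2\psi^{0}_x)\partial_{v_1}
+v_1\psi^{0}_x\partial_{v_2},\qquad
L_0=-\partial_x^{2}-\int v_2\mu_p\,dv .
\]
The Poisson constraint is
\begin{equation}\label{gauss15}
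\partial_xE_1=-\int(g-\mu_p\psi)\,dv .
\end{equation}

Put $g=\mu_eh$. This identifies $L^{2}_{1/|\mu_e|}$ isometrically with
$H=L^{2}(|\mu_e|\,dx\,dv)$. By (\ref{mu}), (\ref{mom}) and
$H^{1}_P\subset L^{\infty}$, the map $E_1\mapsto v_1E_1$ is bounded from
$L^{2}_P$ to $H$, and the maps $\psi\mapsto\psi$ and $\psi\mapsto v_2\psi$ are
bounded from $H^{1}_P$ to $H$.

The steady particle flow preserves $e$, $p$ and phase volume. It is therefore
global and acts by isometries on $H$. We take $D$ to be the generator of this
action, which is skew-adjoint by Stone's theorem, and we let $\cP$ be the
orthogonal projection onto $\ker D$. For $\phi\in H^{1}_P$ we have
$D\phi=v_1\phi_x$, by the chain rule for smooth $\phi$ and then by closure. The
reflection $v_1\mapsto-v_1$ reverses the flow. Hence $D$ exchanges the even and
odd subspaces $H_{ev}$ and $H_{od}$, while $\cP$ preserves them.

Splitting $h=h_{ev}+h_{od}$ turns (\ref{lin15}) into (\ref{model}), with
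\begin{gather*}
\xi=(h_{ev},E_1)\in H_{ev}\times L^{2}_P,\qquad \eta=h_{od}\in H_{od},\\
a=\psi\in V=H^{1}_P,\qquad E=E_2\in U=L^{2}_P,
\end{gather*}
and
\[
C\eta=\Big(-D\eta,\int\mu_ev_1\eta\,dv\Big),\qquad
C^{*}(h,E_1)=Dh-v_1E_1,\qquad Ga=(v_2a,0).
\]
The operator $C$ is closed, being a bounded perturbation of
$\eta\mapsto(-D\eta,0)$. The condition on $L_0$ holds because
$\int v_2\mu_p\,dv\in L^{1}$ and $H^{1}_P$ embeds compactly in $L^{\infty}$.

The operators of Lin and Strauss are
\begin{equation}\label{ops}
\begin{gathered}
\cA_1^{0}\phi=-\phi_{xx}-\int\mu_e(I-\cP)\phi\,dv,\qquad
\cB a=-\int\mu_e(I-\cP)(v_2a)\,dv,\\
\cA_2^{0}a=L_0a-\int\mu_ev_2\cP(v_2a)\,dv,\qquad
\cL=(\cB)^{*}(\cA_1^{0})^{-1}\cB+\cA_2^{0}.
\end{gathered}
\end{equation}
We regard them as forms on $H^{1}_P$, so that
\begin{gather*}
\langle\cA_1^{0}\phi,\phi\rangle=\|\phi_x\|^{2}+\|(I-\cP)\phi\|_H^{2},\qquad
\langle\cB a,\phi\rangle=(v_2a,(I-\cP)\phi)_H,\\
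\langle\cA_2^{0}a,a\rangle=\langle L_0a,a\rangle+\|\cP(v_2a)\|_H^{2}.
\end{gather*}
The form $\cA_1^{0}$ is coercive modulo constants, and $\cB a$ annihilates
constants. Thus $\cL$ is well defined. Its negative index and kernel are those
of the associated self-adjoint operator on $L^{2}_P$.

\begin{lemma}\label{lem15}
We have
\[
\ker C^{*}=\{(\chi+(I-\cP)\phi,\ \phi_x):
\chi\in H_{ev}\cap\ker D,\ \phi\in H^{1}_P\},
\]
and the form (\ref{ell}) is $\ell(a)=\langle\cL a,a\rangle$.
\end{lemma}

\begin{proof}
The listed vectors lie in $\ker C^{*}$ because $D\phi=v_1\phi_x$. Conversely,
let $Dh=v_1E_1$, and write $E_1=\phi_x+k$ with $\phi\in H^{1}_P$ and $k\in\R$.
Then $D(h-\phi)=kv_1$. The set of untrapped particles
\[
\Gamma=\Big\{(x,v):e>\max_{x'}\big[\tfrac12(p+\psi^{0}(x'))^{2}
-\phi^{0}(x')\big]\Big\}
\]
is invariant and has positive measure, and $v_1$ does not vanish on it. So
$\sigma=\mathbf 1_\Gamma\operatorname{sgn}v_1$ belongs to $\ker D$, and
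\[
0=(D(h-\phi),\sigma)_H=k\iint_\Gamma|v_1\mu_e|\,dv\,dx .
\]
Thus $k=0$, and $\chi=h-(I-\cP)\phi$ is an even element of $\ker D$.

Now $\|\Pi Ga\|^{2}$ is the supremum of $2(Ga,z)-\|z\|^{2}$ over
$z\in\ker C^{*}$. Since $\chi\perp(I-\cP)\phi$, the supremum separates:
\begin{equation}\label{sup}
\begin{split}
\|\Pi Ga\|^{2}&=\sup_\chi\big\{2(v_2a,\chi)_H-\|\chi\|_H^{2}\big\}
+\sup_\phi\big\{2\langle\cB a,\phi\rangle
-\langle\cA_1^{0}\phi,\phi\rangle\big\}\\
&=\|\cP(v_2a)\|_H^{2}+\langle\cB a,(\cA_1^{0})^{-1}\cB a\rangle .
\end{split}
\end{equation}
Adding $\langle L_0a,a\rangle$ gives $\langle\cL a,a\rangle$.
\end{proof}

\begin{theorem}\label{T15}
Assume (\ref{mu}). The system (\ref{lin15}) for $(g,E_1,E_2,\psi)$ defines a
$C^{0}$ group $S(t)$ on
\[
\mathbf Z=L^{2}_{1/|\mu_e|}\times L^{2}_P\times L^{2}_P\times H^{1}_P,
\]
with the following properties.

i) $\mathbf Z=E^{u}\oplus E^{c}\oplus E^{s}$, where the three subspaces are
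closed and invariant.

ii) $E^{u}$ is spanned by eigenvectors with positive eigenvalues, $E^{s}$ is
spanned by eigenvectors with negative eigenvalues, and
\[
\dim E^{u}=\dim E^{s}=n^{-}(\cL).
\]
In particular, there is no exponentially growing solution if $\cL\geq0$.

iii) The estimates (\ref{hyp}) and (\ref{cen}) hold. If $\ker\cL=\{0\}$, then
$S(t)$ is uniformly bounded on $E^{c}$.

iv) The closed subspace $\mathbf Z_0$ defined by the Poisson constraint is
invariant. Statements i)--iii) hold on $\mathbf Z_0$, with the same $E^{u}$ and
$E^{s}$ and with center space $E^{c}\cap\mathbf Z_0$.
\end{theorem}

\begin{proof}
Theorem \ref{abs} and Lemmas \ref{lemred} and \ref{lem15} give i)--iii). By the
last identity in (\ref{mom}), the constraint (\ref{gauss15}) reads
$\partial_xE_1=-\int\mu_e(h_{ev}+v_2\psi)\,dv$. In weak form this says that
\[
\xi+Ga\perp(\phi,\phi_x)\qquad\text{for all }\phi\in H^{1}_P .
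\]
The vectors $(\phi,\phi_x)$ lie in $\ker C^{*}$, so
$X_0\times Y\subset\mathbf Z_0$ by Lemma \ref{lemred}. By Theorem \ref{abs},
$X_0\times Y$ contains $E^{u}$, $E^{s}$ and the range of $S(t)-I$. This proves
iv).
\end{proof}

\begin{remark}
If $\iint\mu_p^{2}/|\mu_e|\,dv\,dx<\infty$, the theorem carries over to the
original variables. The map $(g,E_1,E_2,\psi)\mapsto(f,E_1,E_2,B_3)$ is then
bounded from $\mathbf Z$ onto the subspace of
$L^{2}_{1/|\mu_e|}\times(L^{2}_P)^{3}$ where $\int B_3\,dx=0$. Its kernel is
spanned by $(\mu_p,0,0,1)$, which is a steady solution and hence lies in
$E^{c}$. So the splitting and the estimates pass to the quotient.
\end{remark}

\section{The 3D Vlasov-Maxwell system}

Let $x,v\in\R^{3}$ and $\hat v=v/\sqrt{1+|v|^{2}}$. The relativistic system
with external fields is
\[
f_t+\hat v\cdot\nabla_xf-\big(\mathbf E+\mathbf E^{ext}
+\hat v\times(\mathbf B+\mathbf B^{ext})\big)\cdot\nabla_vf=0,
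\]
\[
\mathbf E_t-\curl\mathbf B=\int\hat vf\,dv,\qquad
\mathbf B_t+\curl\mathbf E=0,
\]
with $\nabla\cdot\mathbf E=-\int f\,dv$ and $\nabla\cdot\mathbf B=0$. In
cylindrical coordinates $(r,\theta,z)$, fix a steady solution whose total
fields, external and self-generated, are the $C^{1}$ fields
$-\nabla\bar\phi$ and $\curl(\bar A\,\mathbf e_\theta)$. Here $\bar\phi$ and
$\bar A$ depend only on $(r,z)$, and
\[
f^{0}=\mu(e,p),\qquad e=\sqrt{1+|v|^{2}}-\bar\phi,\qquad
p=r(v_\theta-\bar A).
\]
As in \cite{Lin}, $0\le\mu\in C^{1}$, the function $f^{0}$ has compact support
in $(x,v)$, and $\mu_e<0$ where $\mu>0$. Let $D$ be the transport operator of
the steady fields.

We consider axisymmetric perturbations. Write
$\mathbf B=\curl(A_\theta\mathbf e_\theta)+B_\theta\mathbf e_\theta$,
$\mathbf E'=E_r\mathbf e_r+E_z\mathbf e_z$ and $g=f+r\mu_pA_\theta$. The
linearized system is
\begin{equation}\label{lin3}
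\begin{gathered}
g_t+Dg=\mu_e\hat v\cdot\mathbf E,\qquad \partial_tA_\theta=-E_\theta,\qquad
\partial_tB_\theta=-(\curl\mathbf E')_\theta,\\
\partial_t\mathbf E'=\curl(B_\theta\mathbf e_\theta)
+\int(\hat v_r\mathbf e_r+\hat v_z\mathbf e_z)\,g\,dv,\qquad
\partial_tE_\theta=L_0A_\theta+\int\hat v_\theta g\,dv,
\end{gathered}
\end{equation}
where $L_0=-\Delta+r^{-2}-r\int\hat v_\theta\mu_p\,dv$. The Poisson constraint
is
\begin{equation}\label{gauss3}
\nabla\cdot\mathbf E'=-\int(g-r\mu_pA_\theta)\,dv .
\end{equation}

Let $\dot H^{1}=\{\phi\in L^{6}(\R^{3}):\nabla\phi\in L^{2}\}$. A subscript $s$
denotes the axisymmetric functions in a space. Put
\[
V^{1}=\{a(r,z):ae^{i\theta}\in\dot H^{1}\},\qquad
\|a\|_{V^{1}}=\|\nabla(ae^{i\theta})\|_{L^{2}} .
\]
Cutting off at infinity shows that $L^{2}_s\cap V^{1}$ is dense in $V^{1}$. It
is also dense in $L^{2}_s$.

Again write $g=\mu_eh$, where $h$ now belongs to the space $H$ of axisymmetric
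functions in $L^{2}(\{f^{0}>0\},|\mu_e|\,dx\,dv)$. The set $\{f^{0}>0\}$ is
bounded and invariant, so the particle flow is global on it. As before, $D$ is
skew-adjoint on $H$, $\cP$ is the projection onto its kernel, and
$D\phi=\hat v\cdot\nabla\phi$ for $\phi\in\dot H^{1}_s$.

Let $R$ be the reflection in a plane containing the axis. The map
$(x,v)\mapsto(Rx,-Rv)$ reverses the particle flow, and on $H$ it acts by
$(v_r,v_z)\mapsto(-v_r,-v_z)$. So $D$ exchanges the corresponding even and odd
subspaces $H_{ev}$ and $H_{od}$. Similarly, $\curl$ is self-adjoint on
$L^{2}(\R^{3})^{3}$ with its maximal domain, commutes with rotations and
anticommutes with $R$. It therefore exchanges the axisymmetric fields of the
forms $\mathbf E'$ and $B_\theta\mathbf e_\theta$, and its two restrictions are
adjoint to each other.

Thus (\ref{lin3}) is (\ref{model}), with
\begin{gather*}
\xi=(h_{ev},\mathbf E')\in H_{ev}\times(L^{2}_s)^{2},\qquad
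\eta=(h_{od},B_\theta)\in H_{od}\times L^{2}_s,\\
a=A_\theta\in V=V^{1},\qquad E=E_\theta\in U=L^{2}_s,
\end{gather*}
and
\begin{gather*}
C(h,b)=\Big(-Dh,\ \curl(b\,\mathbf e_\theta)+\int\mu_e\hat v h\,dv\Big),
\qquad Ga=(\hat v_\theta a,0),\\
C^{*}(h,\mathbf E')=\big(Dh-\hat v\cdot\mathbf E',\
(\curl\mathbf E')_\theta\big).
\end{gather*}
The coefficients $\mu_e$ and $\mu_p$ are bounded with compact support, and
$V^{1}$ embeds compactly in $L^{2}_{loc}$. Hence $C$, $G$ and $L_0$ satisfy the
conditions of Section 2.

Define $\cA_1^{0}$, $\cA_2^{0}$, $\cB$ and $\cL$ by (\ref{ops}), with $\Delta$
in place of $\partial_x^{2}$ and $\hat v_\theta$ in place of $v_2$, for
$\phi\in\dot H^{1}_s$ and $a\in V^{1}$. The form $\cA_1^{0}$ is coercive on
$\dot H^{1}_s$.

\begin{lemma}\label{lem3}
We have
\[
\ker C^{*}=\{(\chi+(I-\cP)\phi,\ \nabla\phi):
\chi\in H_{ev}\cap\ker D,\ \phi\in\dot H^{1}_s\},
\]
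and $\ell(a)=\langle\cL a,a\rangle$. The negative index and the kernel of this
form on $V^{1}$ are those of $\cL$ as a self-adjoint operator on $L^{2}_s$.
\end{lemma}

\begin{proof}
A curl-free field $\mathbf E'\in L^{2}$ equals $\nabla\phi$ for a unique
$\phi\in\dot H^{1}$, and $\phi$ is axisymmetric by uniqueness. So
$C^{*}(h,\mathbf E')=0$ means that $\mathbf E'=\nabla\phi$ and $D(h-\phi)=0$.
This gives $\ker C^{*}$. The computation (\ref{sup}), with $\hat v_\theta$ in
place of $v_2$, then gives $\ell(a)=\langle\cL a,a\rangle$.

The form domain of the operator on $L^{2}_s$ is $L^{2}_s\cap V^{1}$. It is
dense in $V^{1}$, so the negative indices agree. For the kernels, it suffices
to show that a null vector $a\in V^{1}$ lies in $L^{2}$. By (\ref{ell}),
\[
-\Delta(ae^{i\theta})
=\Big(ra\int\hat v_\theta\mu_p\,dv-G^{*}\Pi Ga\Big)e^{i\theta}.
\]
The right side is in $L^{2}$, has compact support, and has integral zero
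because of the factor $e^{i\theta}$. Its Newtonian potential $ae^{i\theta}$ is
therefore $O(|x|^{-2})$ at infinity, and $a\in L^{2}$.
\end{proof}

\begin{theorem}\label{T3}
The system (\ref{lin3}) for $(g,A_\theta,B_\theta,E_\theta,E_r,E_z)$ defines a
$C^{0}$ group on the space of axisymmetric data
\[
\mathbf Z=L^{2}_{1/|\mu_e|}\times V^{1}\times(L^{2}_s)^{4}.
\]
Statements i)--iv) of Theorem \ref{T15} hold for this group, with the operator
$\cL$ of this section and the constraint (\ref{gauss3}).
\end{theorem}

\begin{proof}
Theorem \ref{abs} and Lemmas \ref{lemred} and \ref{lem3} give i)--iii). Since
$\partial_{v_\theta}f^{0}=\hat v_\theta\mu_e+r\mu_p$ has integral zero in $v$,
the constraint (\ref{gauss3}) says that $\xi+Ga\perp(\phi,\nabla\phi)$ for all
$\phi\in\dot H^{1}_s$. These vectors lie in $\ker C^{*}$, and iv) follows as in
Theorem \ref{T15}.
\end{proof}

If $\int\mu_p^{2}/|\mu_e|\,dv$ is bounded in $x$, then the norm of $\mathbf Z$
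is equivalent to
$\|f\|_{L^{2}_{1/|\mu_e|}}+\|\mathbf E\|_{L^{2}}+\|\mathbf B\|_{L^{2}}$. In
that case Theorem \ref{T3} also holds in the original variables.

\end{document}
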